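\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dS}{{\dot{S}}}
\newcommand{\bdy}{\partial}
\newcommand{\interior}{\operatorname{int}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainTheorem}{Theorem~\ref{Thm:Main}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A planar proof that the curve complex has one end}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schleimer showed that no ball disconnects the curve complex of a
surface with one boundary component and genus at least two.  We deduce
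this from two separation arguments in the hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction}

Write $S_{g,b}$ for the compact orientable surface with genus $g$ and
$b$ boundary circles.  The {\em curve complex} $\calC(\Sigma)$ of such
a surface $\Sigma$ has a vertex for each isotopy class of simple closed
curve that neither bounds a disk nor is parallel to the boundary.
Vertices span a simplex when they can be drawn disjointly.  We use
$d_\Sigma$ for the edge metric on the vertex set $\calC^0(\Sigma)$, and
$B(\omega, r)$ for the set of vertices within distance $r$ of $\omega$.
Our goal is a short proof of the following theorem of
S.\,Schleimer~\cite{Schleimer11}.

\begin{MainTheorem}
Let $\dS = S_{g,1}$ with $g \geq 2$, let $\omega \in \calC^0(\dS)$, and
let $r \in \NN$.  Then the vertices outside $B(\omega, r)$ span a
connected subcomplex of $\calC(\dS)$.
\end{MainTheorem}

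The original proof uses subsurface projections, the unboundedness of
pseudo-Anosov orbits, Kra's theorem on point-pushing maps, and a
separate argument to move vertices out of $B(\omega, 3r)$.  Two later
proofs reach more surfaces by using deeper tools.  K.\,Rafi and
Schleimer~\cite[Proposition~4.1]{RafiSchleimer11} start from
D.\,Gabai's theorem~\cite{Gabai09} that the Gromov boundary is
connected.  A.\,Wright~\cite{Wright23} proves that even spheres are
connected, using the Bounded Geodesic Image Theorem and an induction on
the surface.

We need none of these tools.  Apart from basic surface topology, we
assume only that the curve complex of the closed surface $S = S_{g,0}$
is connected and unbounded, as the original proof does.  A vertex of
$\calC(\dS)$ is the same thing as a {\em tile}: a region of the
hyperbolic plane cut out by the lifts of a simple closed geodesic of
$S$.  Paths then become chains of overlapping tiles.  We show that
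sliding a tile away from $\omega$ cannot bring it back into the ball
(Proposition~\ref{Prop:NoWayBack}), and that a suitable line eventually
leaves every tile of the ball (Proposition~\ref{Prop:WayOut}).  The
theorem follows by walking along that line.

\subsection*{Acknowledgments}

Two ideas are kept from~\cite{Schleimer11}: routing all paths through a
distant fibre of the map $\calC(\dS) \to \calC(S)$, and trying two
opposite directions to find one that avoids the ball.  The connectivity
of the fibres is credited there to J.\,Behrstock and C.\,Leininger.
The description by tiles is not new.  It comes from the work of Kent,
Leininger and Schleimer~\cite[Theorem~7.1]{KLS09} and of Leininger, Mj
and Schleimer~\cite[Section~2]{LMS11}; we include a proof.
Proposition~\ref{Prop:WayOut} is a variant of the distance estimates
in~\cite[Section~6]{KLS09} and in C.\,Zhang's
papers~\cite{Zhang13a, Zhang13b}, with a distant simple curve in place
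of a filling one.  We know of no reference for
Proposition~\ref{Prop:NoWayBack}, though its proof resembles the
retraction arguments for convexity in~\cite{LMS11}.  The contribution
here is that proposition and the resulting route to the theorem.

\section{Definitions and standard facts}

Fix a hyperbolic metric on $S = S_{g,0}$, with universal cover
$p \colon \HH \to S$.  We identify the vertices of $\calC(S)$ with
simple closed geodesics.  Thus $a$ and $b$ are equal or disjoint if
$d_S(a,b) \leq 1$, and they cross otherwise.  Fix $\tilde{x} \in \HH$
and put $x = p(\tilde{x})$.  Shrinking $\bdy \dS$ to $x$, we view the
vertices of $\calC(\dS)$ as simple closed curves in $S \setminus \{x\}$
that are essential in $S$, up to isotopies fixing $x$.  A {\em path} is
a sequence of vertices in which consecutive terms are equal or
adjacent.

Let $G$ be the group of homeomorphisms of $S$ isotopic to the identity.
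Each $h \in G$ has exactly one lift $\tilde{h}$ to $\HH$ that moves
points a bounded distance; it is found by lifting an isotopy.  Set
$e(h) = \tilde{h}(\tilde{x})$.  The map $e \colon G \to \HH$ is onto,
since $x$ can be dragged along any path.  We quote three facts.

\begin{enumerate}
\item[(F1)]
$\calC(S)$ is connected~\cite[Theorem~4.3]{FarbMargalit12} and has
infinite diameter~\cite[Theorem~1.1]{MasurMinsky99}.
\item[(F2)]
An essential simple closed curve in $S$, or a disjoint non-isotopic
pair of them, can be made geodesic by an element of $G$.  A disjoint
isotopic pair cobounds an annulus.  See
\cite[Section~1.2 and Lemma~2.9]{FarbMargalit12}.
\item[(F3)]
An element $h \in G$ is isotopic to the identity fixing $x$ if and only
if $e(h) = \tilde{x}$.  (That is, pushing $x$ around a null-homotopic
loop does nothing.)  See~\cite[Section~4.2]{FarbMargalit12}.
\end{enumerate}

Let $a \in \calC^0(S)$.  The components of $p^{-1}(a)$, called the {\em
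lifts} of $a$, form a locally finite family of disjoint lines.  A {\em
tile} of $a$ is the closure $U$ of a component of
$\HH \setminus p^{-1}(a)$.  We write $\rho(U) = p(\bdy U) = a$.  The
tile $U$ lies on one side of each lift of $a$.  The components of
$\HH \setminus \interior U$ are closed half-planes, one for each
boundary line of $U$.  Call tiles $U$ and $V$ {\em neighbors} if
\[
U \cap V \neq \emptyset
\quad \text{and} \quad
d_S(\rho(U), \rho(V)) \leq 1.
\]

\begin{lemma}[\cite{KLS09, LMS11}]
\label{Lem:Tiles}
There is a bijection from $\calC^0(\dS)$ to the set of tiles under
which two vertices are equal or adjacent exactly when their tiles are
neighbors.
\end{lemma}

\begin{proof}
Given a curve $\alpha$, choose $h \in G$ making $a = h(\alpha)$
geodesic.  Let $U(\alpha)$ be the tile of $a$ whose interior contains
$e(h)$.  If $k$ is another choice, then $\tilde{k}\tilde{h}^{-1}$
permutes the lifts of $a$ and moves points a bounded distance.  So it
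preserves every half-plane bounded by a lift, and hence every tile of
$a$.  As it sends $e(h)$ to $e(k)$, the choice does not matter.  If $f$
is isotopic to the identity fixing $x$, then $e(hf^{-1}) = e(h)$, so
$U(f(\alpha)) = U(\alpha)$.  Thus the map is well defined on vertices.

A tile of $a$ has some $e(h)$ in its interior, and so equals
$U(h^{-1}(a))$.  Next suppose that $U(\alpha) = U(\beta)$, with
$h(\alpha) = k(\beta) = a$.  Following $k$ by an isotopy supported off
$a$, we arrange that $e(k) = e(h)$.  Then $k^{-1}h$ takes $\alpha$ to
$\beta$ and, by (F3), is isotopic to the identity fixing $x$.  So the
map is a bijection.

Two distinct vertices are adjacent exactly when, for some $h \in G$,
they are represented by
\begin{enumerate}
\item[(i)]
$h^{-1}(a)$ and $h^{-1}(b)$, for disjoint geodesics $a$ and $b$ missing
$h(x)$, or
\item[(ii)]
the components of $h^{-1}(\bdy A)$, for an annulus $A$ whose core is a
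geodesic $a$ through $h(x)$.
\end{enumerate}
Indeed, by (F2), disjoint representatives either can be straightened
together or cobound an annulus in $S$.  Such an annulus must contain
$x$, and we straighten a core through $x$.  In case (i) the tiles are
those of $a$ and $b$ containing $e(h)$.  In case (ii) they are the two
tiles of $a$ containing $e(h)$, because sliding a component of $\bdy A$
onto $a$ pushes $h(x)$ off $a$ to the opposite side.  Since $e$ is
onto, these are precisely the pairs of distinct neighbors.  (When tiles
of disjoint geodesics meet, so do their interiors.)
\end{proof}

From now on, vertices of $\calC(\dS)$ {\em are} tiles.  The definition
of neighbors shows that $\rho$ does not increase distance.  It also
supplies two kinds of paths.

\begin{enumerate}
\item[(H)]
{\em Horizontal.}  Let $a_0, \ldots, a_m$ be a path in $\calC(S)$ and
let $y \in \HH$.  If $U_i$ is a tile of $a_i$ containing $y$, then
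$U_0, \ldots, U_m$ is a path.
\item[(V)]
{\em Vertical.}  The tiles of $a$ that meet a given connected subset of
$\HH$ span a connected subcomplex, since they form a locally finite
closed cover of that subset.  In particular the {\em fibre} $\calF_a$,
spanned by all tiles of $a$, is connected.
\end{enumerate}

For the rest of the paper fix a tile $\omega$ and a radius $r$, and put
$B = B(\omega, r)$.

\section{No way back}

The first of our two tools says that a tile outside the ball blocks it.

\begin{proposition}
\label{Prop:NoWayBack}
Let $U \notin B$ be a tile of $a$.  Then at most one component of
$\HH \setminus \interior U$ contains a tile of $a$ belonging to $B$.
\end{proposition}

\begin{proof}
Let $\omega = W_0, \ldots, W_n$ be a path with $n \leq r$ and
$\rho(W_n) = a$.  Suppose that some $W_j$ contains a point
$y \in \interior U$.  For each $i > j$, replace $W_i$ by a tile of
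$\rho(W_i)$ containing $y$.  By (H) we still have a path of length $n$.
It ends at a tile of $a$ containing $y$, and the only such tile is $U$.
This contradicts $U \notin B$.

So the connected set $W_0 \cup \cdots \cup W_n$ misses $\interior U$.
Hence $W_n$ lies in the same component of $\HH \setminus \interior U$
as $\omega$.
\end{proof}

\begin{remark}
The fibre $\calF_a$ is the tree dual to the lifts of $a$, so the
proposition says that a ball meets each fibre in a subtree, possibly
empty.  No constant is lost, and this is why we never need to pass to a
larger ball.
\end{remark}

\section{A way out}

The second tool finds points of $\HH$ that lie in no tile of the ball.

\begin{proposition}
\label{Prop:WayOut}
Suppose that $c \in \calC^0(S)$ has $d_S(c, \rho(\omega)) \geq r + 2$.
Let $\ell \colon \RR \to \HH$ be a lift of $c$, traversed at unit speed
in either direction.  Then, for all large $t$, no tile belonging to $B$
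contains $\ell(t)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the length of $c$ and let $\gamma$ be the deck
transformation with $\gamma(\ell(t)) = \ell(t + \lambda)$.  If
$W \in B$ then $d_S(c, \rho(W)) \geq 2$, so $\rho(W)$ crosses $c$.
Thus lifts of $\rho(W)$ cross $\ell$ during every time interval
$(t, t + \lambda]$.

If a line $L$ crosses $\ell$, a set is {\em behind} $L$ when it lies in
the closed half-plane, bounded by $L$, that contains the negative end
of $\ell$.  Say that a tile $W$ is {\em behind time} $t$ if it is
behind a lift of $\rho(W)$ that crosses $\ell$ no later than $t$.  In
that case $W$ misses $\ell(t')$ for all $t' > t$.

The tile $\omega$ is behind some time $t_0$.  To see this, take a point
$z \in \interior \omega$ and a lift $L$ of $\rho(\omega)$ crossing
$\ell$.  The points $\gamma^{-n}(z)$ tend to the negative end of
$\ell$.  So for large $n$ the point $z$, and with it $\omega$, is
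behind $\gamma^n(L)$.

Now let $W, W' \in B$ be neighbors, with $W$ behind a lift $L$ of
$\rho(W)$ that crosses $\ell$ no later than $t$.  Choose a lift $L'$ of
$\rho(W')$ crossing $\ell$ during $(t, t + \lambda]$.  The lines $L$
and $L'$ are distinct, and they cover equal or disjoint simple
geodesics, so they are disjoint.  Therefore $W$ is behind $L'$ and does
not touch it.  The tile $W'$ meets $W$ and lies on one side of $L'$, so
it too is behind $L'$.  Thus $W'$ is behind time $t + \lambda$.

By induction, every tile in $B$ is behind time $t_0 + r\lambda$.
\end{proof}

\section{Going around the ball}

It remains to combine the two propositions.

\begin{theorem}
\label{Thm:Main}
Let $\dS = S_{g,1}$ with $g \geq 2$, let $\omega \in \calC^0(\dS)$, and
let $r \in \NN$.  Then the vertices outside $B(\omega, r)$ span a
connected subcomplex of $\calC(\dS)$.
\end{theorem}

\begin{proof}
Let $U$ and $V$ be tiles not in $B$.  By (F1) there is a geodesic $c$
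at distance at least $r + 2$ from each of $\rho(\omega)$, $\rho(U)$,
and $\rho(V)$.  The fibre $\calF_c$ is connected, by (V), and it misses
$B$ because $\rho$ does not increase distance.  By symmetry, it is
enough to join $U$ to $\calF_c$ outside $B$.

Put $a = \rho(U)$.  As $c$ crosses $a$, some lift $\ell$ of $c$ crosses
a boundary line of $U$ and so meets $\interior U$.  Lifts of $a$ cross
$\ell$ periodically, so $\ell$ leaves $U$ in both directions.  It
cannot cross a line twice, so its two ends lie in different components
of $\HH \setminus \interior U$.  By Proposition~\ref{Prop:NoWayBack},
one of these two half-planes, say $H$, contains no tile of $a$
belonging to $B$.

The ray $R = \ell \cap H$ starts on $\bdy U$.  Every tile of $a$
meeting $R$ either equals $U$ or lies in $H$, so none of them belongs
to $B$.  By Proposition~\ref{Prop:WayOut} there is a point $y \in R$
lying in no tile of $B$.  Applying (V) to $R$, we join $U$, outside
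$B$, to a tile $U_0$ of $a$ containing $y$.

Finally, use (F1) to choose a path $a = a_0, \ldots, a_m = c$ in
$\calC(S)$.  For $i \geq 1$ let $U_i$ be a tile of $a_i$ containing
$y$.  By (H), the sequence $U_0, \ldots, U_m$ is a path ending in
$\calF_c$.  All of its tiles contain $y$, so it avoids $B$.
\end{proof}

\begin{remark}
Like the original argument, this one needs exactly one boundary
component.  When there are more, filling one in makes some curves
peripheral, and those curves have no tiles.  For other surfaces
see~\cite{RafiSchleimer11, Wright23}.
\end{remark}

\end{document}
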